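\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title[Nonuniqueness of Calabi-Yau metrics by barriers]{Nonuniqueness of
  Calabi-Yau metrics on $\mathbf{C}^3$ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of Chiu's theorem that $\C^3$ carries a
  one-parameter family of Calabi-Yau metrics with tangent cone
  $\C\times A_2$ at infinity, no two of which agree up to
  biholomorphism and scaling. The Gibbons-Hawking potential provides
  explicit upper and lower barriers for the complex Monge-Amp\`ere
  equation. These replace the weighted linear theory and the Sobolev
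  inequality of the earlier constructions.
\end{abstract}

\maketitle

\section{Introduction}

A complete Calabi-Yau manifold with maximal volume growth looks like a
cone at large scales, and one can ask how far this cone determines the
metric. The question is already interesting on $\C^3$. Li~\cite{Li},
Conlon-Rochon~\cite{CR} and Sz\'ekelyhidi~\cite{Sz19} found a metric on
$\C^3$ with tangent cone $\C\times A_1$ at infinity, and
Sz\'ekelyhidi~\cite{Sz20} proved that it is unique up to biholomorphism
and scaling. Chiu~\cite{Chiu} discovered that uniqueness fails for the
cone $\C\times A_2$, where $A_2=\C^2/\mathbf{Z}_3$ has its flat metric.

Chiu's construction rests on the right inverse of the Laplacian in doubly
weighted H\"older spaces, built in \cite{Sz19} by a parametrix argument.
He transplants this theory to a deformed hypersurface by a
non-holomorphic projection, solves the equation near infinity by a
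contraction argument, and finishes with Hein's form~\cite{Hein} of the
Tian-Yau theorem~\cite{TY}. Later constructions of metrics with singular
tangent cones use weighted analysis on manifolds with corners
\cite{CR2,CCR}, or correct an explicit ansatz until Hein's method applies
\cite{LM}. Very recently Liu~\cite{Liu} proved a general existence theorem
for prescribed tangent cones, by a long argument combining estimates on
compactifications with an iteration over scales. In this paper we prove
Chiu's theorem without any of these results.

The setup is that of \cite{Chiu}, after a linear change of variables.
Write $x=(x_1,x_2,y)$ for a point of $\C^3$, and for $b\ge0$ consider the
fibration
\[
  z=x_1x_2-y^3-by:\ \C^3\to\C .
\]
Let $\lambda>0$ act by
$\lambda\cdot x=(\lambda^3x_1,\lambda^3x_2,\lambda^2y)$, and define a
radius function $r$ by $r(0)=0$ and
\[
  \frac{|x_1|^2+|x_2|^2}{r^6}+\frac{3|y|^2}{r^4}=1 .
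\]
Then $r$ is proper, smooth away from $0$, and satisfies
$r(\lambda\cdot x)=\lambda r(x)$. We identify $A_2$ with $\{x_1x_2=y^3\}$
by $(p,q)\mapsto(p^3,q^3,pq)$. There $r^2=|p|^2+|q|^2$, so the cone metric
on $\C\times A_2$ is $\ddb(|z|^2+r^2)$.

\begin{thm}[Chiu~\cite{Chiu}]\label{thm:main}
  For each $b\in[0,\infty)$ there is a complete Calabi-Yau metric
  $\omega_b$ on $\C^3$ whose tangent cone at infinity is $\C\times A_2$.
  A biholomorphism $F$ of $\C^3$ and a constant $c>0$ with
  $F^*\omega_{b'}=c^2\omega_b$ exist if and only if $b=b'$.
\end{thm}

The fibers of $z$ carry Gibbons-Hawking metrics, with an explicit
potential $\phi$. As in \cite{Li,CR,Sz19}, we start from the
semi-Ricci-flat potential $|z|^2+\phi$. The usual obstacle is that its
volume error decays too slowly, near the singular line of the cone, for
the Tian-Yau theorem to apply. Two observations remove the need to improve
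it. First, $\phi$ is plurisubharmonic on the total space, so $|z|^2+\phi$
is an exact global subsolution. Second, after smoothing, the error is
$O(r^{-3})$, where $r$ is the length scale of the \emph{fibers}. Along the
singular line $r$ is only about the sixth root of the distance to the
origin. But $r$ is proper, and the inverse square root of the smoothed
fiber potential is superharmonic with Laplacian of order $-r^{-3}$. This
gives an upper barrier.

In Section~\ref{sec:local} we compute $\phi$ and describe the approximate
solution by a single local model. In Section~\ref{sec:construction} we
solve the Monge-Amp\`ere equation and identify the tangent cone. The
results quoted there are the Cheng-Yau existence theorem, the Chern-Lu
inequality and interior regularity. Such standard tools also underlie the
Tian-Yau theorem, which is only the last step of \cite{Chiu}. In
Section~\ref{sec:distinguish} we recover $b$ from the critical points of
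$z$. The idea of distinguishing the metrics by normalized holomorphic
functions of polynomial growth is Chiu's, following \cite{Sz20}. We need
only the functions of linear growth, which Liouville's theorem determines.

Constants $C$ may depend on $b$. We write
$\Delta_\omega=\operatorname{tr}_\omega\ddb$, and normalize lengths so
that $|dz|=1$ for the metric $\sqrt{-1}\,dz\wedge d\bar z$ on $\C$.

\section{Local analysis on $\C^3$}\label{sec:local}

\subsection{The Gibbons-Hawking potential}

The metrics below are those of Gibbons-Hawking~\cite{GH} and
Hitchin~\cite{Hitchin}. Their potential comes from the hyperk\"ahler
quotient construction~\cite{HKLR}, which explains why it is
plurisubharmonic in the parameters as well. For $A_1$ fibers,
Langlais-Majewski~\cite{LM} obtain their semi-Ricci-flat ansatz in this
way. We check what we need directly.

For $a=(a_1,a_2,a_3)\in\C^3$ with $\sum a_j=0$, put $y_j=y-a_j$ and
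\[
  V_a=\{x_1x_2=y_1y_2y_3\}\subset\C^3,\qquad Y=\{(x,a):x\in V_a\}.
\]
Let $Y^\circ\subset Y$ be the set where $x$ is a smooth point of $V_a$.
Its complement is the set where $x_1$, $x_2$ and at least two of the $y_j$
vanish. The form $\Omega_a=x_1^{-1}dx_1\wedge dy$ extends to a holomorphic
volume form on the smooth part of $V_a$.

For $t\in\mathbf{R}$ let $\rho_j=\sqrt{t^2+|y_j|^2}$ and
$P_\pm=\prod_j(\rho_j\pm t)$. The function
\[
  P_+-P_-=2t(t^2+\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1)
\]
is an increasing bijection of $\mathbf{R}$. So the equation
$P_+-P_-=|x_1|^2-|x_2|^2$ defines a continuous function $t$ on $Y$. Since
$P_\pm\ge0$ and $P_+P_-=|x_1x_2|^2$, we get
\begin{equation}\label{eq:t}
  |x_1|^2=\prod_j(\rho_j+t),\qquad |x_2|^2=\prod_j(\rho_j-t).
\end{equation}
Define
\[
  \phi=\tfrac23(\rho_1+\rho_2+\rho_3).
\]
This function is continuous on $Y$ and symmetric in the $a_j$, and
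$\phi(\lambda\cdot x,\lambda^2a)=\lambda^2\phi(x,a)$. On $V_0=A_2$,
equation \eqref{eq:t} gives $\rho_j+t=|p|^2$ and $\rho_j-t=|q|^2$, so
$\phi=r^2$ there.

\begin{lemma}\label{lem:GH}
  On $Y^\circ$ the function $\phi$ is smooth and positive, and
  \begin{equation}\label{eq:logpsh}
    \sqrt{-1}\,\partial\phi\wedge\bar\partial\phi\le\phi\,\ddb\phi .
  \end{equation}
  On the smooth part of each $V_a$, the form $\ddb\phi$ is K\"ahler and
  $(\ddb\phi)^2=\frac29\Omega_a\wedge\overline\Omega_a$.
\end{lemma}

\begin{proof}
  Where all $\rho_j>0$, put $W=\sum\rho_j^{-1}$. Then
  $\partial_t(P_+-P_-)=W(P_++P_-)>0$, so $t$ and $\phi$ are smooth. At a
  point of $Y^\circ$ where, say, $\rho_1=0$, we have $t=x_1=x_2=0$ and
  $y_2y_3\ne0$. Nearby, $Q_\pm=(\rho_2\pm t)(\rho_3\pm t)$ are smooth
  positive functions of $(t,y_2,y_3)$, and
  \[
    2t=\frac{|x_1|^2}{Q_+}-\frac{|x_2|^2}{Q_-},\qquad
    2\rho_1=\frac{|x_1|^2}{Q_+}+\frac{|x_2|^2}{Q_-}.
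  \]
  The first equation shows that $t$ is smooth, by the implicit function
  theorem. The second then shows that $\rho_1$ is smooth. Positivity of
  $\phi$ is clear.

  By continuity it suffices to check the two formulas where $x_1x_2\ne0$.
  There $\sigma=\log(x_1/x_2)$ and $y_1,y_2,y_3$ are local coordinates on
  $Y$, and \eqref{eq:t} gives
  $\operatorname{Re}\sigma=\sum\operatorname{arsinh}(t/|y_j|)$.
  Differentiating,
  \[
    2W\partial t=\theta:=d\sigma+\sum_j\frac{t}{\rho_j}\frac{dy_j}{y_j}.
  \]
  Using $\rho_j\partial\rho_j=t\,\partial t+\frac12\bar y_j\,dy_j$, we find
  \begin{align*}
    3\,\partial\phi&=t\theta+\sum_j\frac{\bar y_j\,dy_j}{\rho_j}
      =t\,d\sigma+\sum_j\rho_j\frac{dy_j}{y_j},\\
    6\,\partial\bar\partial\phi&=\frac{\theta\wedge\bar\theta}{W}
      +\sum_j\frac{dy_j\wedge d\bar y_j}{\rho_j}.
  \end{align*}
  So $\ddb\phi$ is positive, and with respect to it
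  $|\partial\phi|^2=\frac23(Wt^2+\sum|y_j|^2/\rho_j)=\phi$. This proves
  \eqref{eq:logpsh}. On $V_a$ we have $dy_j=dy$ and
  $\theta\wedge dy=2\Omega_a$, which gives the volume form. Finally, a
  semipositive form with nowhere vanishing volume form is positive.
\end{proof}

Now fix $b\ge0$. The fibers of $z$ are the surfaces $V_a$, where $a$ lists
the roots of $y^3+by+z$. By symmetry, $\phi$ becomes a continuous function
on $\C^3$. It is smooth and plurisubharmonic where the discriminant
\[
  D=27z^2+4b^3
\]
is nonzero, since there the roots are locally holomorphic in $z$. Set
\[
  \Omega=dx_1\wedge dx_2\wedge dy,\qquad
  \mu=\tfrac23\sqrt{-1}\,\Omega\wedge\overline\Omega,\qquad
  \Phi=|z|^2+\phi .
\]
Since $dz\wedge\Omega_a=-\Omega$, Lemma~\ref{lem:GH} shows that $\Phi$ is a
subsolution:
\begin{equation}\label{eq:sub}
  (\ddb\Phi)^3=\mu+(\ddb\phi)^3\ge\mu\qquad\text{on }\{D\ne0\}.
\end{equation}

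\subsection{The approximate solution}

To obtain a smooth potential, we replace $\phi$ by $r^2$ near the singular
fibers. Let $\chi$ be a cutoff function with $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$. For large $r$, define the smooth function
\[
  \psi=r^2+\chi(|z|/r)\,(\phi-r^2).
\]
The next proposition says that near any distant point, at scale $r$, the
metric $\ddb(|z|^2+\psi)$ is nearly the product of $\C$ with the fiber
through that point. In it, $O(\lambda^{-k})$ denotes a function whose
$C^m$ norm in the chart is at most $C_m\lambda^{-k}$ for every $m$. All
constants are independent of the point.

\begin{prop}\label{prop:model}
  Let $p\in\C^3$, with $\lambda=r(p)$ sufficiently large. There is a
  holomorphic chart $(\xi,w)\in\C\times\C^2$ of fixed radius, centered at
  $p$, with the following properties.
  \begin{enumerate}
  \item We have $\xi=(z-z(p))/\lambda$, and $w$ consists, up to
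    translation, of two components of $\lambda^{-1}\cdot x$. Also
    $r/\lambda=O(1)$.
  \item The function $G(w)=\lambda^{-2}\phi(0,w)$ is $O(1)$. Both $G$ and
    its complex Hessian have uniform positive lower bounds.
  \item We have
    \[
      \lambda^{-2}\psi=G+O(\lambda^{-3}),\qquad
      \lambda^{-6}\mu=(1+O(\lambda^{-3}))\big(\ddb(|\xi|^2+G)\big)^3 .
    \]
  \item Fix $L$. If $|z(p)|\le L\lambda$, then also
    $\lambda^{-2}r^2=G+O(\lambda^{-3})$. Here the constants and the lower
    bound on $\lambda$ may depend on $L$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $z_0=z(p)$. The rescaled variable $\hat x=\lambda^{-1}\cdot x$
  satisfies
  \begin{equation}\label{eq:rescaled}
    \hat x_1\hat x_2=\hat y^3+\beta\hat y+\zeta,
  \end{equation}
  with $\beta=\lambda^{-4}b$ and $\zeta=\lambda^{-6}z=\zeta_0+\lambda^{-5}\xi$.
  For the moment treat $\beta$ and $\zeta$ as free parameters. The
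  polynomial $x_1x_2-y^3$ has no critical point on the compact set
  $\{r=1\}$. So near $\lambda^{-1}\cdot p$ we can solve
  \eqref{eq:rescaled} for one coordinate in terms of the other two, which
  we center and call $w$. This gives a holomorphic map
  $\hat x=\mathbf{x}(w,\zeta,\beta)$, defined with uniform bounds for
  $|w|,|\zeta-\zeta_0|,|\beta|<c_0$. We take $c_0<1/10$ so small that
  $|r(\mathbf{x})-1|<1/10$ and $\mathbf{x}$ stays uniformly away from the
  singular points of \eqref{eq:rescaled}. Restricting to a ball of radius
  $c_0/2$ in $(\xi,w)$ gives a chart satisfying (1).

  Write $\prod(y-a_j)=y^3+\beta(a)y+\zeta(a)$, and set
  \[
    H(w,a)=\phi\big(\mathbf{x}(w,\zeta(a),\beta(a)),a\big).
  \]
  The argument of $\phi$ stays in a fixed compact subset of $Y^\circ$. By
  Lemma~\ref{lem:GH}, $H$ has uniformly bounded derivatives, and $H$ and
  its complex Hessian in $w$ are uniformly positive. In the chart,
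  $\lambda^{-2}\phi=H(w,a(\xi))$, where $a(\xi)$ is $\lambda^{-2}$ times
  the list of roots of $y^3+by+z$. In particular $G=H(\cdot,a(0))$, which
  proves (2).

  The key point is that $H$ is symmetric in the $a_j$, and no nonzero real
  linear form on $\{\sum a_j=0\}$ is symmetric. If $\zeta_0$ is small, then
  $H$ is defined on a fixed ball around $a=0$, and so $\nabla_aH(w,0)=0$.
  Otherwise $|a(\xi)|$ is bounded below. In both cases
  \begin{equation}\label{eq:quadratic}
    |\nabla_a\nabla_w^mH|\le C_m|a|
  \end{equation}
  at $a=a(\xi)$, and in the first case on the whole ball.

  Suppose that $|z_0|\le L\lambda$. Then $|a(0)|\le C\lambda^{-5/3}$, so
  $G=H(\cdot,0)+O(\lambda^{-10/3})$ by \eqref{eq:quadratic}. Also
  $\zeta,\beta=O(\lambda^{-4})$ and $\phi=r^2$ on $V_0$, so
  \[
    \lambda^{-2}r^2=r^2(\mathbf{x}(w,0,0))+O(\lambda^{-4})
    =H(w,0)+O(\lambda^{-4}).
  \]
  This proves (4).

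  Suppose that $|z_0|\ge\lambda/2$, and put $s=\lambda^{-2}|z_0|^{1/3}$,
  which is bounded. On the disc $|z-z_0|<|z_0|/2$ the roots are
  holomorphic and $|a|\le Cs$. Cauchy's estimates give
  $|\partial_\xi^ka|\le C_ks\lambda/|z_0|$ in the chart, for $k\ge1$.
  Consider any derivative of $H(w,a(\xi))$ that involves $\xi$ or
  $\bar\xi$. Each term in the chain rule contains either two derivatives
  of $a$, or one such derivative and a factor bounded by
  \eqref{eq:quadratic}. So it is bounded by a constant times
  \[
    s^2\lambda/|z_0|=\lambda^{-3}|z_0|^{-1/3}.
  \]
  Hence $\lambda^{-2}\phi=G+O(\lambda^{-3})$.

  In the chart, $\psi=r^2$ if $|z_0|<\lambda/2$, and $\psi=\phi$ if
  $|z_0|>3\lambda$. In the remaining range both estimates hold and
  $\chi(|z|/r)=O(1)$. This proves the first formula in (3). The second
  holds without error at $\xi=0$, by Lemma~\ref{lem:GH}. It follows
  everywhere because
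  $\lambda^{-3}\Omega=J(w,\zeta,\beta)\,d\xi\wedge dw_1\wedge dw_2$, where
  $J$ and $J^{-1}$ are uniformly bounded holomorphic functions and
  $\zeta=\zeta_0+\lambda^{-5}\xi$.
\end{proof}

Since $|z|^2-\lambda^2|\xi|^2$ is pluriharmonic, in these charts we have
\begin{equation}\label{eq:product}
  \lambda^{-2}\ddb(|z|^2+\psi)=\ddb(|\xi|^2+G)+O(\lambda^{-3}).
\end{equation}
So outside a compact set $|z|^2+\psi$ is strictly plurisubharmonic, and
$\psi$ is comparable to $r^2$. Take a smoothed maximum of $|z|^2+\psi$ and
a large constant, and add a small multiple of $\eta|x|^2$, where $\eta$ is
a cutoff function equal to $1$ on a large ball. In this way we modify
$\psi$ on a compact set so that
\[
  \Psi=|z|^2+\psi
\]
is smooth, positive and strictly plurisubharmonic on all of $\C^3$. Both
$\psi$ and $\Psi$ are proper. Put
\[
  \omega=\ddb\Psi,\qquad f=\log(\mu/\omega^3).
\]

We say that a K\"ahler metric has \emph{bounded geometry} if every point is
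the center of a holomorphic chart of fixed radius in which the metric is
uniformly equivalent to the Euclidean one and has uniformly bounded
derivatives of each order. Such a metric is complete.

\begin{cor}\label{cor:approx}
  The metric $\omega$ has bounded geometry, and $f$ and its derivatives
  are bounded in the corresponding charts. Moreover:
  \begin{enumerate}
  \item $\Psi-\Phi$ is bounded.
  \item Outside a compact set, $|f|\le C\psi^{-3/2}$ and
    $\Delta_\omega\psi^{-1/2}\le-\frac15\psi^{-3/2}$.
  \item $|dz|_\omega\to1$ at infinity, and $|dr|_\omega\le C$ where $r\ge1$.
  \item At any point other than $0$, every vector $v$ with $dz(v)=0$
    satisfies
    \[
      |v|_\omega\le C\big(r^{-2}|dx_1(v)|+r^{-2}|dx_2(v)|+r^{-1}|dy(v)|\big).
    \]
  \end{enumerate}
\end{cor}

\begin{proof}
  For bounded geometry, dilate the charts of Proposition~\ref{prop:model}
  by $\lambda$ and restrict to unit balls. By \eqref{eq:product} and
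  Proposition~\ref{prop:model}(3) we have $f=O(\lambda^{-3})$, and
  $|\psi-\phi|\le C\lambda^{-1}$ at $p$. By \eqref{eq:product} and
  \eqref{eq:logpsh}, at infinity we have $\Delta_\omega\psi\to2$ and
  $|\partial\psi|_\omega^2\le(1+o(1))\psi$. Hence
  \[
    \psi^{3/2}\Delta_\omega\psi^{-1/2}
    =-\frac12\Delta_\omega\psi+\frac34\frac{|\partial\psi|_\omega^2}{\psi}
    \le-\frac14+o(1).
  \]
  For large $r$, (3) and (4) follow from \eqref{eq:product} and
  Proposition~\ref{prop:model}(1). For bounded $r$ they hold because
  $\omega$ is smooth.
\end{proof}

\section{Construction of the Calabi-Yau metrics}\label{sec:construction}

In this section we prove the existence half of Theorem~\ref{thm:main}, in
the following form.

\begin{thm}\label{thm:construction}
  There is a bounded smooth function $u$ such that
  $\omega_b=\omega+\ddb u$ is a K\"ahler metric with $\omega_b^3=\mu$, and
  $|\omega_b-\omega|_\omega\to0$ at infinity. The metric $\omega_b$ is
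  complete, and its tangent cone at infinity is $\C\times A_2$.
\end{thm}

Following Tian-Yau~\cite{TY}, we obtain $u$ as a limit of solutions of a
regularized equation. These are provided by the following classical result.

\begin{thm}[Cheng-Yau~{\cite[Theorem~4.4]{CY}}]\label{thm:CY}
  Let $(M^n,\omega)$ be a K\"ahler manifold of bounded geometry, and let
  $f$ be a smooth function that is uniformly bounded, together with its
  derivatives of each order, in the corresponding charts. For every
  $\epsilon>0$ there is a bounded smooth function $u$ such that
  $\omega+\ddb u$ is uniformly equivalent to $\omega$ and
  $(\omega+\ddb u)^n=e^{f+\epsilon u}\omega^n$.
\end{thm}

The bounds in this theorem depend on $\epsilon$. For $0<\epsilon\le1$ it
gives us functions $u_\epsilon$ on $\C^3$ with
\begin{equation}\label{eq:eps}
  \big(\ddb(\Psi+u_\epsilon)\big)^3=e^{\epsilon u_\epsilon}\mu .
\end{equation}

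\subsection{The barriers}

\begin{prop}\label{prop:C0}
  We have $|u_\epsilon|\le C$, with $C$ independent of $\epsilon$.
\end{prop}

\begin{proof}
  Write $u=u_\epsilon$. For the lower bound we compare with $\Phi$, and
  use Tsuji's trick~\cite{Tsuji} to avoid the singular fibers. For
  $0<\delta<1$, consider on $\{D\ne0\}$ the function
  \[
    v=\Psi+u-(1-\delta)\Phi-\delta\log|D|
     =u+(\Psi-\Phi)+\delta(\Phi-\log|D|).
  \]
  Since $\Phi$ is proper and $\Phi\ge|z|^2$, the function $\Phi-\log|D|$
  is bounded below, and tends to $+\infty$ both at infinity and along
  $\{D=0\}$. So $v$ attains its minimum. At that point
  $\ddb(\Psi+u)\ge(1-\delta)\ddb\Phi$, and therefore
  $e^{\epsilon u}\ge(1-\delta)^3$ by \eqref{eq:sub} and \eqref{eq:eps}.
  Thus everywhere on $\{D\neq0\}$,
  \[
    v\ge3\epsilon^{-1}\log(1-\delta)+\inf(\Psi-\Phi)-C\delta .
  \]
  Letting $\delta\to0$ gives $u\ge-\operatorname{osc}(\Psi-\Phi)$.

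  For the upper bound, put $B=(T/\psi)^{1/2}$ on $E=\{\psi\ge T\}$. By
  Corollary~\ref{cor:approx}(2) we can fix $T$, independent of $\epsilon$,
  so large that $\Delta_\omega B\le-|f|$ on $E$. The inequality
  $\log(1+s)\le s$, applied to the eigenvalues of $\ddb u$, gives
  $\Delta_\omega u\ge f+\epsilon u$. Let
  \[
    A=\max\Big\{1,\ \max_{\{\psi\le T\}}u\Big\}.
  \]
  Then $\Delta_\omega(u-AB)\ge\epsilon u$ on $E$. For $\delta>0$, the
  function $u-AB-\delta\Psi$ is negative on $\partial E$ and tends to
  $-\infty$ at infinity. At an interior maximum we have
  $\epsilon u\le\delta\Delta_\omega\Psi=3\delta$. So this function is at
  most $3\delta/\epsilon$ on $E$, and letting $\delta\to0$ gives $u\le AB$
  on $E$.

  In particular $u\le A$ everywhere, and $u\le A/2$ on $\{\psi=4T\}$. Since
  $\Psi+u$ is plurisubharmonic and $\Psi>0$, the maximum principle on
  $\{\psi\le4T\}$ gives
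  \[
    \max_{\{\psi\le T\}}u\le\max_{\{\psi=4T\}}\Psi+\frac A2 .
  \]
  Hence $A$ is bounded independently of $\epsilon$.
\end{proof}

\subsection{Passing to a genuine solution}

The remaining estimates are standard; compare \cite{Yau,TY}. Put
$\omega'=\omega+\ddb u_\epsilon$ and $S=\operatorname{tr}_{\omega'}\omega$.
By \eqref{eq:eps},
$\operatorname{Ric}(\omega')=\epsilon(\omega-\omega')\ge-\omega'$. The
Chern-Lu inequality~\cite{Lu} then says that
\[
  \Delta_{\omega'}\log S\ge-1-C_0S,
\]
where $C_0\ge0$ depends only on an upper bound for the bisectional
curvature of $\omega$. We also have $\Delta_{\omega'}u_\epsilon=3-S$ and
$\Delta_{\omega'}(\Psi+u_\epsilon)=3$. So for $0<\delta<1$ the function
\[
  Q=\log S-(C_0+1)u_\epsilon-\delta(\Psi+u_\epsilon)
\]
satisfies $\Delta_{\omega'}Q\ge S-C$. It attains its maximum, because $S$
is bounded and $\Psi$ is proper, and there $S\le C$. By
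Proposition~\ref{prop:C0} we get $Q\le C$ everywhere, and letting
$\delta\to0$ gives $S\le C$. Together with \eqref{eq:eps}, this yields
\begin{equation}\label{eq:C2}
  C^{-1}\omega\le\omega+\ddb u_\epsilon\le C\omega
\end{equation}
uniformly in $\epsilon$.

We now use interior regularity in the following form. Suppose that
$\varphi$ is a smooth function on a ball, with $|\varphi|\le C$ and
$C^{-1}I\le(\varphi_{i\bar j})\le CI$. Suppose also that
$\log\det(\varphi_{i\bar j})=h+\epsilon\varphi$, with $0\le\epsilon\le1$
and with bounds on $h$ and all its derivatives. Then all derivatives of
$\varphi$ are bounded on a smaller ball, in terms of these data. This is
the Evans-Krylov estimate (see \cite{Wang}) followed by Schauder estimates.

It follows that a subsequence of the $u_\epsilon$ converges smoothly on
compact sets as $\epsilon\to0$. The limit $u$ is bounded and satisfies
\eqref{eq:C2}. So $\omega_b=\omega+\ddb u$ is complete, and
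$\omega_b^3=\mu$.

Next apply interior regularity to
$\varphi=|\xi|^2+\lambda^{-2}(\psi+u)$ in the charts of
Proposition~\ref{prop:model}. It shows that $\lambda^{-2}u$ is uniformly
bounded in $C^3$ on a smaller ball. Its $C^0$ norm is at most
$C\lambda^{-2}$, so by interpolation its $C^2$ norm tends to $0$ as
$\lambda\to\infty$. Thus $|\omega_b-\omega|_\omega\to0$ at infinity. In
particular, \emph{parts (3) and (4) of Corollary~\ref{cor:approx} hold for
$\omega_b$ as well}.

\subsection{The tangent cone}

We first show that the region near the singular line is thin.

\begin{lemma}\label{lem:thin}
  Any point with $r\le s$ can be joined to $\{r=s\}$, within its fiber, by
  a path of $\omega_b$-length at most $Cs$.
\end{lemma}

\begin{proof}
  By symmetry assume $|x_1|\ge|x_2|$. Move $x_1$ outward along a ray until
  $r=s$, keeping $y$ and $x_1x_2$ fixed. (If $x_1=0$, keep $x_2=0$.) Along
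  this path $|dx_2|\le|dx_1|$ and $|x_1|\le r^3\le s^3$. By
  Corollary~\ref{cor:approx}(4), its length is at most
  $C\int_0^{s^3}\tau^{-2/3}\,d\tau=3Cs$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:construction}]
  The map $x\mapsto(z/\lambda,\lambda^{-1}\cdot x)$ identifies
  $(\C^3,\lambda^{-2}\omega_b)$ with
  \[
    X_\lambda=\{x_1x_2-y^3=\lambda^{-5}z+\lambda^{-4}by\}\subset\C\times\C^3 .
  \]
  Let $d_\lambda$ be its distance function, and let $(X_\infty,d_\infty)$
  be the cone $\C\times A_2$. In this proof $z$ and $r$ are the functions
  on the ambient $\C\times\C^3$. Fix $0<\delta<1<L$, and set
  \[
    U_\lambda=X_\lambda\cap\{|z|\le L,\ r\le L\},\qquad
    N_\lambda=U_\lambda\cap\{r\ge\delta\}.
  \]
  Below, $C$ is independent of $\delta$, $L$ and $\lambda$, while $o(1)$
  refers to $\lambda\to\infty$ with $\delta$ and $L$ fixed.

  Away from $\{r=0\}$, the hypersurfaces $X_\lambda$ converge smoothly to
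  $X_\infty$, on which $(z,r)$ is a submersion. So for large $\lambda$
  there are diffeomorphisms $\iota:N_\lambda\to N_\infty$ that preserve
  $z$ and $r$ and converge smoothly to the identity. By
  Proposition~\ref{prop:model}(3) and (4), the metric on $N_\lambda$ is
  $\ddb(|z|^2+r^2)+o(1)$. Hence $\iota$ changes lengths by a factor
  $1+o(1)$.

  Define $\Pi:U_\lambda\to X_\infty$ as follows. On $N_\lambda$, apply
  $\iota$ and then move the $A_2$ component a distance $\delta$ toward the
  vertex. Where $r\le\delta$, let $\Pi=(z,0)$. Then $\Pi$ is continuous,
  $\Pi(0)=0$, and the image of $\Pi$ is
  $X_\infty\cap\{|z|\le L,\ r\le L-\delta\}$.

  By Lemma~\ref{lem:thin}, each point of $U_\lambda$ is within $C\delta$ of
  a point of $N_\lambda$ with the same image under $\Pi$. Two points of
  $N_\infty$ can be joined in $N_\infty$ by a path whose length exceeds
  their distance by at most $\pi\delta$: in the $\C^2$ covering $A_2$,
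  follow a segment and go around the ball of radius $\delta$. Therefore
  \begin{equation}\label{eq:GH1}
    d_\lambda(p,q)\le d_\infty(\Pi p,\Pi q)+C\delta+o(1)
    \qquad\text{for all }p,q\in U_\lambda .
  \end{equation}

  For the reverse inequality, note that moving toward the vertex does not
  increase lengths in a cone. By Corollary~\ref{cor:approx}(3), we have
  $|dz|\le C$ on $X_\lambda$, and $|dz|\le1+o(1)$ outside the ball
  $B(0,\lambda^{-1/2})$. So $\Pi$ stretches paths by a factor at most $C$
  in this ball, and at most $1+o(1)$ outside it. A minimal geodesic spends
  length at most $2\lambda^{-1/2}$ in the ball. Hence
  \begin{equation}\label{eq:GH2}
    d_\infty(\Pi p,\Pi q)\le d_\lambda(p,q)+o(1)
  \end{equation}
  whenever $p$ and $q$ are joined by a minimal geodesic lying in
  $U_\lambda$.

  Finally, the bounds on $dz$ and $dr$ show that $U_\lambda$ contains
  $B(0,L/C)$ for large $\lambda$. Given $R$, choose $L$ so large that
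  $U_\lambda$ contains $B(0,2R)$ and the image of $\Pi$ contains the ball
  of radius $R$ in $X_\infty$. By \eqref{eq:GH1} and \eqref{eq:GH2}, the
  balls of radius $R$ in $X_\lambda$ and $X_\infty$ are then within
  pointed Gromov-Hausdorff distance $C\delta+o(1)$. As $\delta$ is
  arbitrary, $(X_\lambda,0)\to(X_\infty,0)$.
\end{proof}

The metric $\omega_b$ also has maximal volume growth, since $N_\lambda$
lies in a ball of fixed radius and its volume tends to that of $N_\infty$.

\section{Recovering $b$ from the metric}\label{sec:distinguish}

We first show that $\omega_b$ determines $z$ up to an affine
transformation.

\begin{lemma}\label{lem:linear}
  If $h$ is holomorphic on $\C^3$ and $|dh|_{\omega_b}$ is bounded, then
  $h=kz+k'$ for some constants $k,k'$.
\end{lemma}

\begin{proof}
  For $m\in\C^*$ and $j\in\{1,2\}$, the fiber $V_a$ contains the entire
  curve
  \[
    \gamma(y)=\Big(m(y-a_j),\ m^{-1}\prod_{l\ne j}(y-a_l),\ y\Big).
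  \]
  Along it, $r\ge|x_2|^{1/3}$ grows at least like $|y|^{2/3}$. By
  Corollary~\ref{cor:approx}(4), the speed $|\gamma'(y)|_{\omega_b}$ decays
  at least like $|y|^{-1/3}$. So $(h\circ\gamma)'$ is an entire function
  tending to $0$, and $h$ is constant on $\gamma$.

  Through a point with $x_1x_2D\ne0$ there passes one such curve for each
  $j$. The two are transverse in the fiber, since
  $d\log x_1/dy=(y-a_j)^{-1}$ and $a_1\neq a_2$. Hence $dh\wedge dz=0$ on a
  dense set, and so everywhere. Thus $dh=k\,dz$, where $k$ is holomorphic
  away from the finitely many critical points of $z$. By Hartogs' theorem
  $k$ is entire. It is bounded because $|dz|_{\omega_b}\to1$ at infinity,
  so it is constant.
\end{proof}

\begin{prop}\label{prop:distinguish}
  Let $b,b'\ge0$. If $F^*\omega_{b'}=c^2\omega_b$ for a biholomorphism $F$
  of $\C^3$ and a constant $c>0$, then $b=b'$.
\end{prop}

\begin{proof}
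  Let $z'$ be the fibration corresponding to $b'$. Since $F$ is proper,
  $|d(z'\circ F)|_{\omega_b}\to c$ at infinity. By Lemma~\ref{lem:linear},
  \[
    z'\circ F=kz+k',\qquad |k|=c .
  \]
  Since $\omega_b^3=\omega_{b'}^3=\mu$, the complex Jacobian of $F$
  satisfies $|\det dF|^2=c^6$.

  The critical points of $z$ are $(0,0,y)$ with $3y^2=-b$. At such a point
  $z=-\frac23by$, and the holomorphic Hessian of $z$ has determinant $6y$.
  The map $F$ takes the critical points of $z$ onto those of $z'$.
  Comparing the distances between the critical values, and then the
  Hessian determinants, we get
  \[
    (b')^{3/2}=c\,b^{3/2},\qquad c^6(b')^{1/2}=c^3\,b^{1/2}.
  \]
  So either $b=b'=0$, or else $c^{10}=1$ and again $b=b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:construction} provides the metrics, and
  Proposition~\ref{prop:distinguish} shows that they are pairwise
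  inequivalent. When $b=b'$, take $F$ to be the identity and $c=1$.
\end{proof}

We expect that the metrics $\omega_b$ agree, up to normalization, with
those constructed in \cite{Chiu}. The proof does not need this and we have
not checked it. Nor does the argument address the conjecture in
\cite{Chiu} that, up to biholomorphism and scaling, one such family
accounts for all Calabi-Yau metrics on $\C^3$ with this tangent cone.

\end{document}
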